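\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Large clamped plates in negative curvature]
{Rayleigh's problem for large clamped plates in negatively curved spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Rayleigh's inequality for all sufficiently large clamped plates in the hyperbolic plane: among domains of a given large area, the geodesic disc alone has the least fundamental tone. The inequality was known for small areas, and the two-ball method that proves it there fails for large ones. Our proof applies the isoperimetric inequality both to the deflection and to a function of the deflection and its gradient, and links the two through the Gauss--Bonnet theorem. We also extend Szeg\H o's fixed-sign theorem to deflections with a small negative set, on Cartan--Hadamard manifolds of any dimension with Ricci curvature bounded below. In dimensions $n\geq5$ this gives the sharp inequality for small plates when the curvature is bounded, and for plates of any given volume when it is nearly constant.
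\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\Omega$ be a bounded domain in an $n$-dimensional Riemannian manifold $(M,g)$, $n\geq2$. The vibrations of a plate clamped along $\partial\Omega$ are governed by
\[
\Delta^2u=\Gamma u\ \text{ in }\Omega,\qquad u=|\nabla u|=0\ \text{ on }\partial\Omega,
\]
and its fundamental tone is
\[
\Gamma_g(\Omega)=\inf_{u\in W^{2,2}_0(\Omega)\setminus\{0\}}\frac{\int_\Omega(\Delta u)^2}{\int_\Omega u^2}.
\]
Lord Rayleigh conjectured that in Euclidean space the ball has the least tone among domains of given volume. Szeg\H o \cite{Sz} confirmed this when the first eigenfunction has a fixed sign, which need not be the case. To allow both signs, Talenti \cite{Ta} rearranged the positive and negative parts onto two coupled balls. Nadirashvili \cite{Na} and Ashbaugh and Benguria \cite{AB} refined this reduction and settled the cases $n=2,3$; see also Bucur and Laugesen \cite{BL}. The reduction is not sharp for $n\geq4$ \cite{AL}. The cases $n=4,5$ were recently settled by Suragan \cite{Su} and by Dai, Sun and Zhang \cite{DSZ}.

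Krist\'aly \cite{K} posed the problem on Cartan--Hadamard manifolds with sectional curvature $\mathbf K\leq-\kappa^2\leq0$; for lower curvature bounds, see \cite{K2,KM}. Let $\Omega^\star$ be the geodesic ball of volume $|\Omega|$ in the space-form $N^n_\kappa$ of curvature $-\kappa^2$, and let $\Gamma_\kappa(\Omega^\star)$ be its tone. The question is whether
\begin{equation}\label{Ray}
\Gamma_g(\Omega)\geq\Gamma_\kappa(\Omega^\star).
\end{equation}
In \cite{K} this is obtained for $n\in\{2,3\}$ and $\kappa^n|\Omega|\leq c_n$, where $c_2\approx21.031$ and $c_3\approx1.721$. Beyond these volumes the two-ball bound drops below $\Gamma_\kappa(\Omega^\star)$, even in constant curvature. This left open the possibility that a large plate with a sign-changing mode has a lower tone than the disc. Our main result excludes it.

\begin{theorem}\label{T1}
There is an absolute constant $A_0$ with the following property. If $\kappa>0$ and $\Omega$ is a bounded domain in the hyperbolic plane $N^2_\kappa$ with $\kappa^2|\Omega|\geq A_0$, then \eqref{Ray} holds. Equality implies that $\Omega$ is a geodesic disc up to a null set.
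\end{theorem}

The next two results concern variable curvature. The first says that in Szeg\H o's theorem the negative set need only be small.

\begin{theorem}\label{T2}
For $n\geq2$ and $k\geq0$ there is $\theta_0=\theta_0(n,k)>0$ with the following property. Let $\Omega$ be a bounded domain in an $n$-dimensional Cartan--Hadamard manifold with $\mathbf K\leq-\kappa^2$, and let ${\rm Ric}\geq-k|\Omega|^{-2/n}$ on $\Omega$. If $u\in W^{2,2}_0(\Omega)$ and $|\{u<0\}|\leq\theta_0|\Omega|$, then
$\int_\Omega(\Delta u)^2\geq\Gamma_\kappa(\Omega^\star)\int_\Omega u^2$.
\end{theorem}

\begin{theorem}\label{T3}
For $n\geq5$ and $A>0$ there is $\delta=\delta(n,A)>0$ with the following property. On any $n$-dimensional Cartan--Hadamard manifold with $-\kappa_1^2\leq\mathbf K\leq-\kappa^2$, inequality \eqref{Ray} holds for every bounded domain such that
\[
\kappa^n|\Omega|\leq A\quad\text{and}\quad(\kappa_1^2-\kappa^2)|\Omega|^{2/n}\leq\delta .
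\]
\end{theorem}

These results do not settle \eqref{Ray} in full. We do not compute $A_0$, and areas between $c_2/\kappa^2$ and $A_0/\kappa^2$ are not covered. Neither are large plates in dimensions three and four, or manifolds with no lower curvature bound.

Let us describe the proof of Theorem \ref{T1}. The level sets of $|u|$ do not distinguish the clamped boundary from a nodal line, and this is the source of the loss in the two-ball method. The level sets of
\[
v=|\nabla u|^2+\Psi(|u|)
\]
do distinguish them. In dimension two, a divergence identity and the Gauss--Bonnet theorem bound their length in terms of the bending energy. There is an error for each additional component of $\{|u|>t\}$. We show that these errors are paid for by the isoperimetric deficit which the same components create.

The function $v$ has the form of the classical $P$-function of second order equations \cite{Mo,Sp}. Functions of $u$ and $|\nabla u|$, together with the divergence identity just mentioned, were used for Euclidean plates by Tang and Zhang \cite{TZ} and in \cite{Su,DSZ}. In \cite{Su,DSZ} the function is homogeneous and serves as a trial function for a membrane. We make no such comparison. The proof of Theorem \ref{T3} passes through the constant curvature case, where we average over conformal maps of the sphere in the manner of Lawson and Simons \cite{LS} and Xin \cite{Xi}.

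Section \ref{S2} collects preliminary facts, and Section \ref{S3} describes the mode of a large hyperbolic disc. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Space-forms and the isoperimetric inequality}
Let $I(s)$ be the perimeter of a ball of volume $s$ in $N^n_\kappa$. In a Cartan--Hadamard manifold with $\mathbf K\leq-\kappa^2$, every bounded set $E$ of finite perimeter satisfies
\begin{equation}\label{iso}
\Per(E)\geq I(|E|).
\end{equation}
This is the generalized Cartan--Hadamard conjecture, proved in \cite[Theorem 1.1]{OA}; see also \cite[Theorem 1.1]{ADNR}. It implies the Euclidean Sobolev and Faber--Krahn inequalities. For Theorem \ref{T1} we need only the classical case of $\mathbb H^2=N^2_1$, where $I(s)=\sqrt{s^2+4\pi s}$ and equality characterizes discs.

Call a component of an open subset of $\mathbb H^2$ \emph{large} if its area exceeds $\pi/2$, and \emph{small} otherwise.

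\begin{proposition}\label{Pcomp}
Let $0<\varepsilon<1$. Let $E\subset\mathbb H^2$ be a smooth bounded open set with $k$ large components, and let $E'$ be the union of the small ones. If $|E|$ is large enough in terms of $\varepsilon$, then
\[
\Per(E)-I(|E|)\geq(1-\varepsilon)\big(\pi(k-1)_++\tfrac23\Per(E')\big).
\]
\end{proposition}

\begin{proof}
The function $J(s)=I(s)-s$ is concave and increasing, with $J(0)=0$, $J(\pi/2)=\pi$ and $J(\infty)=2\pi$. Let the components $E_i$ have areas $a_1\geq a_2\geq\dots$, and put $d_i=\Per(E_i)-a_i\geq J(a_i)$. Then $d_i\geq\pi$ for large components, $d_i\geq\frac23\Per(E_i)$ for small ones, and the left side equals $\sum d_i-J(|E|)$.

Choose $a_*>\pi/2$ with $J(a_*+s)-J(a_*)\leq\varepsilon J(s)$ for all $s\geq0$. If $a_1\geq a_*$, concavity gives $J(|E|)\leq d_1+\varepsilon\sum_{i\geq2}d_i$. Otherwise $\sum d_i\geq|E|J(a_*)/a_*\geq2\pi/\varepsilon$, so that $J(|E|)\leq\varepsilon\sum d_i$.
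\end{proof}

\subsection{Rearrangements}
Let $u\in W^{2,2}_0(\Omega)$ and let $w$ be $u_+$ or $|u|$. On $\{w>0\}$ we write $\Delta w=\sgn(u)\Delta u$. Let $w^\#$ be the decreasing rearrangement of $w$ on $(0,|\Omega|)$; it is locally absolutely continuous. Choose a measure preserving map $\mathsf s:\Omega\to(0,|\Omega|)$ with $w=w^\#\circ\mathsf s$. For $s\leq|\{w>0\}|$ put $\Phi(s)=-\int_{\{\mathsf s<s\}}\Delta w\geq0$. Integration by parts, the co-area formula and \eqref{iso} give, for a.e.\ such $s$,
\begin{equation}\label{tal}
\frac{\rm d}{{\rm d}s}\int_{\{\mathsf s<s\}}|\nabla w|^2=\Phi\,|(w^\#)'|,\qquad
\frac{\rm d}{{\rm d}s}\int_{\{\mathsf s<s\}}|\nabla w|\geq I\,|(w^\#)'|,\qquad
I^2|(w^\#)'|\leq\Phi .
\end{equation}
The last relation, Talenti's inequality \cite{Ta}, follows from the first two by Cauchy--Schwarz. We identify a function of $s$ with the radial function on $N^n_\kappa$ obtained by letting $s$ be the enclosed volume.

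\subsection{Radial plates}\label{Srad}
The radial clamped functions on the ball of volume $V$ in $N^n_\kappa$ are the functions $U_\Phi(s)=\int_s^V\Phi I^{-2}$ with $\Phi\in W^{1,2}_0(0,V)$, and $-\Delta U_\Phi=\Phi'$. Put
\[
\Gamma=\min_\Phi\frac{\int_0^V\Phi'^2}{\int_0^VU_\Phi^2}.
\]
This is at least the tone of the ball, so it suffices to prove our lower bounds with $\Gamma$. Replacing $\Phi$ by $|\Phi|$ shows that minimizers have a fixed sign. Hence there is, up to a factor, only one minimizer $\Phi_0\geq0$. Write $U=U_{\Phi_0}$. Then $\Delta^2U=\Gamma U$, that is, $-\Phi_0''=\Gamma I^{-2}\int_0^sU$. Since $\Gamma$ is a simple radial eigenvalue, there is $c>0$ with
\begin{equation}\label{gap}
\int_0^V\Phi'^2-\Gamma\int_0^VU_\Phi^2\geq c\int_0^V(\Phi'-t\Phi_0')^2,\qquad t=\frac{\int U_\Phi U}{\int U^2}.
\end{equation}

\section{The fundamental mode of a large hyperbolic disc}\label{S3}

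Consider the disc of radius $R$ and area $V$ in $\mathbb H^2$, and write $\Gamma=\lambda^2$. We have $\lambda\geq\frac14$, the bottom of the spectrum of $-\Delta$. The trial functions $e^{-r/2}\phi(r/R)$, $\phi\in C_c^\infty(0,1)$, show that $\lambda\to\frac14$ as $R\to\infty$. The radial function $Y=\Delta U+\lambda U$ solves $\Delta Y=\lambda Y$ and has positive integral, so it is positive and increases with $r$. We normalize $U$ by $Y=1$ at $r=R$.

We use the depth $y=R-r$ as variable and denote ${\rm d}/{\rm d}y$ by a dot. Put
\[
h=\coth r,\qquad P=\dot U,\qquad Z=-\Delta U=hP-\dot P=\lambda U-Y .
\]
Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For a parameter $L>0$ define
\begin{gather*}
\sigma=\zeta(y-L)\frac{\sinh r}{\cosh R-\cosh r},\qquad
\psi=Z+\sigma P,\qquad \Psi=2\int_0^y\psi P,\qquad W=P^2+\Psi,\\
\gamma=\frac{\sigma}{\sigma+h},\qquad \varphi=\sigma(2-\gamma)=\sigma+h\gamma,\qquad \alpha=\sigma(\sigma+2h),\\
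\Lambda=-\dot\sigma-h\sigma-\sigma^2,\qquad \ell=4\dot\psi+2\Lambda P .
\end{gather*}
The functions $\gamma\in[0,1]$ and $\alpha$ are nonincreasing in $y$. The function $\Lambda$ is nonnegative and vanishes outside $[L,L+1]$. We have $\psi(0)=0$, and differentiation gives
\begin{equation}\label{ode}
\dot P=(h+\sigma)P-\psi,\qquad \dot\psi=\dot Z-\sigma\psi-\Lambda P,\qquad \dot W=2(h+\sigma)P^2 .
\end{equation}
We work on an interval $[0,L_1]$ with $L_1>L+1$. For a function $f$ of $y$ and a number $v>0$, we write $f[v]$ for the value of $f$ at $W^{-1}(\min\{v,W(L_1)\})$. Finally, put
\[
\Xi(v)=\int_0^v(h\varphi-\gamma)[\xi]\dd\xi,\qquad t_1=U(L_1).
\]

\begin{proposition}\label{Pprof}
There are $\varepsilon\in(0,\frac14)$, $L$ and $L_1$ such that the following holds for all large $R$. We have $\lambda\leq\frac13$, $t_1\geq4$, and $\Psi\geq W(L+1)$ wherever $U\geq t_1/2$. Moreover, for $0<y\leq L_1$, $p\geq0$ and $v=p^2+\Psi(y)$:
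\begin{itemize}
\item[(i)] $P/y$, $\dot\psi$, $W/y^2$ and $\dot W/y$ lie between positive constants independent of $R$;
\item[(ii)] $\gamma[\Psi]\,\psi\leq(1-3\varepsilon)\dot\psi$;
\item[(iii)] $2(h\gamma)[v]\,\psi p+\psi^2+\frac18p^2\mathbf 1_{\{U\geq t_1/2\}}\leq(1-3\varepsilon)\,\dot\psi\,\big(2(p-P)^2/P+\frac83p\big)$;
\item[(iv)] $\Xi(v)-\alpha[v]p^2+2\dot\psi p^2/P-\psi^2-\lambda^2U^2\geq(2-\varepsilon)\dot\psi(p-P)^2/P+\ell p-\int_0^y\ell hP-1$.
\end{itemize}
\end{proposition}

\begin{proof}
\underline{Step 1}: \emph{The limit $R=\infty$, without cutoff.}
Let $b=(\sqrt2-1)/2$, so that $b^2+b=\frac14$. The quotient $z=\partial_rY/Y\geq0$ solves $\partial_rz=\lambda-z\coth r-z^2$, hence $z(R)\to b$ as $R\to\infty$. By continuous dependence on the data at $y=0$, the function $U$ converges smoothly on bounded $y$-intervals to
\[
U=2e^{-by}+(\sqrt2\,y-2)e^{y/2}.
\]
In this step we take this $U$, together with $h=1$, $\lambda=\frac14$ and $\sigma=1/(e^y-1)$. Then $\gamma=e^{-y}$ and $\Lambda=0$. Put $\tau=\tanh(y/2)$. We have
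\[
P=2F\sinh\frac y2,\qquad F=\frac{y/\sqrt2+2b(1-e^{-y/\sqrt2})}{1-e^{-y}},\qquad
e^{-y/2}\dot Z=\frac{y}{4\sqrt2}+\frac b2\big(1+e^{-y/\sqrt2}\big).
\]
Both summands of $F$ increase, $F(0)=1$ and $F(\ln3)>1.45$. Hence $\dot P/P\geq\frac12+\sigma$, and \eqref{ode} gives $\psi\leq P/2$. Also by \eqref{ode},
\[
\psi(y)=\int_0^y\frac{1-e^{-\eta}}{1-e^{-y}}\,\dot Z(\eta)\dd\eta>0 .
\]
As $e^{-y/2}\dot Z$ increases, $\psi\leq2\dot Z\tanh(y/4)$. Since $\frac12\coth(y/4)\geq\frac12+2\sigma$, we get $\dot\psi\geq(\frac12+\sigma)\psi$. Thus
\begin{equation}\label{a1}
\psi\leq2\tau\dot\psi,\qquad \psi^2\leq\tau\dot\psi P .
\end{equation}
The weight in the last integral is at least $\eta/y$, and $\dot Z\geq P/4$ increases. So $\psi\geq\frac12\int_0^y\dot Z\geq U/8$ and $\Psi\geq U^2/8$, where $U\geq4(\cosh\frac y2-1)$. Next, $\psi\geq0$ and \eqref{ode} give $P\leq e^y-1$, and then $W\leq(e^y-1)^2$. Therefore
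\begin{equation}\label{a2}
\gamma[v]\leq\frac1{1+\sqrt v},\qquad \sqrt\Psi\geq\sqrt2\Big(\cosh\frac y2-1\Big).
\end{equation}
It follows that
\[
\frac{\gamma[\Psi]\psi}{\dot\psi}\leq\frac{2\tau}{1+\sqrt2(\cosh\frac y2-1)}<\frac{2\sinh\frac y2}{\cosh^2\frac y2}\leq1 .
\]
The second expression tends to $0$ at both ends of $(0,\infty)$, so its supremum is less than $1$. This gives (ii) for small $\varepsilon$.

For (iii), put $x=p/P$ and divide by $\dot\psi P$. Without the factor $1-3\varepsilon$, the right side becomes $2x^2-\frac43x+2\geq\frac{16}9$. By \eqref{a1} and \eqref{a2}, the first two terms on the left contribute at most $\tau+4\tau\min\{x,1/P\}$. If $\tau\leq\frac12$, this is at most $\frac12+2x$, and $2x^2-\frac{10}3x+\frac32\geq\frac19$. If $\tau\geq\frac12$, then $y\geq\ln3$, and it is at most $\tau+1.4\sqrt{1-\tau^2}<1.73<\frac{16}9$. So (iii), without the term $\frac18p^2$, holds for small $\varepsilon$.

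\smallskip
\underline{Step 2}: \emph{The cutoff and finite $R$.}
Keep $R=\infty$ and insert the cutoff. The functions of $y$ do not change on $[0,L]$. The first bound in \eqref{a2} persists, since $\gamma$ and $\dot W$ only decrease. As $L\to\infty$, uniformly for $y\geq L$,
\[
\psi/P\to\tfrac12,\quad \dot\psi/P\to\tfrac14,\quad P,\Psi\to\infty,\quad W/\dot W=O(1),\quad |\Lambda|+|\dot\Lambda|\to0 .
\]
So for $y\geq L$ the quotient $\gamma[\Psi]\psi/\dot\psi$ tends to $0$. The whole left side of (iii), divided by $\dot\psi P$, is at most $(1+o(1))(1+\frac12x^2)$, and $\frac32x^2-\frac43x+1\geq\frac23$.

We may therefore fix $\varepsilon$, and then $L$, so that (ii) and (iii) hold with $4\varepsilon$ in place of $3\varepsilon$ and with the term $\frac18p^2$ included for all $y\geq L$. We may also require
\begin{equation}\label{a3}
\sup\big(2|\Lambda|+4|\dot\Lambda|W/\dot W\big)<\varepsilon\inf(\dot\psi/P).
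\end{equation}
Then we fix $L_1$ so large that the assertions about $t_1$ hold strictly. On $[0,L_1]$ the functions $P/y$, $\psi/y$, $\dot\psi$, $W/y^2$, $\dot W/y$, $\gamma$, $h$, $\Lambda$ and $\dot\Lambda$ converge uniformly as $R\to\infty$, and the first five have positive limits. In particular $(h\gamma)[v]\leq(1+o(1))/(1+\sqrt v)$. This proves (i)--(iii) and \eqref{a3} for large $R$.

\smallskip
\underline{Step 3}: \emph{Proof of} (iv).
Put $H(v,a)=\Xi(v)-\alpha[v](v-a)$. From $\dot h=h^2-1$ and \eqref{ode} we get $h\varphi-\gamma-\alpha-P^2\dot\alpha/\dot W=\Lambda$. Hence
\[
\partial_vH(v,a)=\Lambda[v]+(\dot\alpha/\dot W)[v]\,\big(a-\Psi[v]\big).
\]
For $a=\Psi(y)$ the last term is nonnegative if $v\geq W(y)$ and nonpositive if $v\leq W(y)$. Taylor's formula in $p$ and \eqref{a3} now give
\[
H(v,\Psi)-H(W,\Psi)\geq\int_{P^2+\Psi}^{p^2+\Psi}\Lambda[\xi]\dd\xi\geq2\Lambda P(p-P)-\varepsilon\dot\psi(p-P)^2/P .
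\]
Put $G=\dot\psi+\Lambda P=\dot Z-\sigma\psi$. It remains to show that
\[
E=H(W,\Psi)-2GP-\psi^2-\lambda^2U^2+\int_0^y\ell hP
\]
equals $-1$. As $y\to0$, $E\to-\lim\alpha P^2=-1$. Using \eqref{ode} and $\alpha+\Lambda=h\sigma-\dot\sigma$, we find
\[
\frac{\dot E}{2P}=\Lambda\sigma P+(\alpha+\Lambda)\psi-\dot G+(h-\sigma)G-\lambda^2U=-\ddot Z+h\dot Z-\lambda^2U=\Delta^2U-\lambda^2U=0 .
\]
Note that (iv) is an equality for $p=P$.
\end{proof}

\section{Large plates in the hyperbolic plane: proof of Theorem \ref{T1}}\label{S4}

By scaling, let $\kappa=1$. Let $|\Omega|=V$, with $R$ large, and keep the notation of Section \ref{S3}. Constants $C$ do not depend on $R$, $\Omega$ or $u$. For $u\in C_c^\infty(\Omega)\setminus\{0\}$ we must show that
\[
Q(u)=\int(\Delta u)^2-\lambda^2\int u^2\geq0 .
\]
Put $w=|u|$ and $p=|\nabla u|$. Let $m_0(y)$ be the area of the disc of radius $R-y$, so that
\begin{equation}\label{m0}
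\dot m_0=-I(m_0),\qquad I'(m_0)=h,\qquad m_0+2\pi=hI(m_0).
\end{equation}
Let $B_1$ be the disc of radius $R-L_1$ and $s_1=|B_1|\geq V/C$. On $\overline B_1$ the function $U-Y/(2\lambda)$ is a positive solution of $-\Delta f=\lambda f$. So the first Dirichlet eigenvalue of $B_1$ exceeds $\lambda$. If $w^\#(s_1)=0$, the Faber--Krahn inequality gives $Q(u)>0$. Otherwise we multiply $u$ by a constant so that $w^\#(s_1)=t_1$, and put
\[
D=\{\mathsf s<s_1\},\qquad \cO=\{w>0\}\setminus D .
\]
At a point $x$, functions of $y$ are evaluated at $y_1(x)=U^{-1}(\min\{w(x),t_1\})$, unless brackets indicate otherwise. Set
\[
v=p^2+\Psi,\qquad E_y=\{w>U(y)\},\qquad m_1(y)=|E_y|,\qquad m_2(y)=|\{v>W(y)\}| .
\]

We also cut off the small peaks of $w$ by the area opening of mathematical morphology \cite{Vi}. Let $\bar w\geq0$ be the function for which $\{\bar w>t\}$ is the union of the large components of $\{w>t\}$, for each $t>0$. It has at most the Lipschitz constant of $w$, and it is locally constant on the open set $\cN=\{\bar w<w\}$. For a.e.\ $y$ the set $E_y$ is smooth, and $\partial E_y\cap\cN$ is the boundary of its small components. Let $k(y)$ be the number of its large components, and put $T=D\cap\{\bar w\leq t_1/2\}$.

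\smallskip
\underline{Step 1}: \emph{A multiplier and the inner region.}
Define $\varpi=\psi$ on $\cO$ and $\varpi=\lambda w-Y\circ\mathsf s$ on $D$. Then $0\leq\varpi\leq\lambda w$ on $D$. Since $\psi(0)=0$ and $\psi=\lambda U-Y$ at $y=L_1$, the layer-cake formula and \eqref{tal} give
\[
-\int\varpi\Delta w=\int_\cO\frac{\dot\psi}Pp^2+\lambda\int_Dp^2+\int_0^{s_1}\frac{{\rm d}Y}{{\rm d}s}\Phi\dd s .
\]
The last term is at least $-\int_{B_1}\langle\nabla Y,\nabla w^\#\rangle=\lambda\int_{B_1}Y(w^\#-t_1)$. Consider
\[
\mathcal I(f)=\int_{B_1}\Big(2\lambda\big(|\nabla f|^2-\lambda f^2+2Yf\big)-2\lambda t_1Y-Y^2\Big).
\]
Among functions equal to $t_1$ on $\partial B_1$ this functional is convex, and $U$ is its minimizer. We apply this fact and the P\'olya--Szeg\H o inequality to the function equal to $t_1$ on $T$ and to $w$ on $D\setminus T$. This function is at most $w$, and is obtained by flattening some components of $\{w>t_1\}$. We obtain
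\begin{equation}\label{s1}
Q(u)\geq\int_{\{w>0\}}(\Delta w+\varpi)^2+\int_\cO\Big(\frac{2\dot\psi}Pp^2-\psi^2-\lambda^2w^2\Big)+\mathcal I(U)+2\lambda\int_T(p^2-\lambda w^2).
\end{equation}

\smallskip
\underline{Step 2}: \emph{The level sets of $v$.}
We claim that
\begin{equation}\label{s2}
\int_{\{w>0\}}(\Delta w+\varpi)^2\geq\int_0^{L_1}\big(\varphi I(m_2)-\gamma(m_2+2\pi)\big)\dot W\dd y-\int_\cO\alpha[v]p^2-\mathcal L-\lambda^2\int_Tw^2,
\end{equation}
where
\[
\mathcal L=4\pi\int_0^{L_1}\gamma[\Psi]\,\psi\,(k-1)_+P\dd y+\int_{\cO\cap\cN}\big(2(h\gamma)[v]\,\psi p+\psi^2\big).
\]
Let $X=\Delta u\,\nabla u-\nabla^2u(\nabla u)$. Bochner's formula gives $\operatorname{div}X=2\det\nabla^2u+p^2$, and $\langle\nabla p^2,X\rangle=2p^2\det\nabla^2u$. Hence, for $\delta>0$,
\[
\operatorname{div}\frac X{p^2+\delta}=\frac{p^2}{p^2+\delta}+\frac{2\delta\det\nabla^2u}{(p^2+\delta)^2}.
\]
Define $\bar\Psi$ as $\Psi$, but with $\bar w$ in place of $w$. Put
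\[
\bar v=p^2+\bar\Psi\leq v,\qquad \bar\gamma=\gamma[\bar v]\geq\gamma[v],\qquad \mathsf B(a)=\int_0^a\gamma[\xi]\dd\xi .
\]
The function $\beta=\mathsf B(\bar v)-\mathsf B(\bar\Psi)$ is Lipschitz with compact support. It satisfies $0\leq\beta\leq p^2$ and $|\nabla\beta|=O(p)$. Testing the last identity with $\beta$ and letting $\delta\to0$, we get by dominated convergence
\begin{equation}\label{div}
\int_{\{p>0\}}\big(p^{-2}\langle\nabla\beta,X\rangle+\beta\big)=0 .
\end{equation}
Where $w,p>0$, let $w_{ij}$ be the Hessian of $w$ in an orthonormal frame with $e_1=\nabla w/p$. Then $X=p(w_{22}e_1-w_{12}e_2)$, and $-w_{22}/p$ is the geodesic curvature of the level curve. With $\omega=\varpi\mathbf 1_\cN$ and $d=(w_{11}+\varpi-\omega)w_{22}-w_{12}^2$, we have a.e.
\[
p^{-2}\langle\nabla\beta,X\rangle=2\bar\gamma d-2\gamma[\Psi]\,\psi\,w_{22}\mathbf 1_{\cN^c}.
\]
By Gauss--Bonnet, the total curvature of the boundary of $\{\bar w>U(y)\}$ is at most $2\pi k(y)$ plus its area. We insert this in \eqref{div} by the co-area formula. The area term cancels $\int\mathsf B(\bar\Psi)$, and we obtain
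\begin{equation}\label{gb}
\begin{aligned}
\int2\bar\gamma d&\geq-\int\mathsf B(v)-4\pi\int_0^{L_1}\gamma[\Psi]\,\psi\,kP\dd y\\
&\geq-\int_0^{L_1}\gamma(m_2+2\pi)\dot W\dd y-4\pi\int_0^{L_1}\gamma[\Psi]\,\psi\,(k-1)_+P\dd y .
\end{aligned}
\end{equation}

Let $\varrho=\big((w_{11}+\varpi)^2+w_{12}^2\big)^{1/2}$, so that $|\nabla v|=2p\varrho$ on $\cO$. Where $\bar\gamma>0$, we minimize first over $w_{22}$ and then over $\varrho$:
\begin{align*}
(\Delta w+\varpi)^2-2\bar\gamma d-2\varphi[v]p\varrho
&\geq\bar\gamma(2-\bar\gamma)\varrho^2-2\big(\bar\gamma(1-\bar\gamma)\omega+\varphi[v]p\big)\varrho-\bar\gamma^2\omega^2\\
&\geq-\frac{\varphi[v]^2p^2}{\bar\gamma(2-\bar\gamma)}-2\,\frac{1-\bar\gamma}{2-\bar\gamma}\,\varphi[v]\,\omega p-\frac{\bar\gamma}{2-\bar\gamma}\,\omega^2\\
&\geq-\alpha[v]p^2-2(h\gamma)[v]\,\omega p-\bar\gamma\omega^2 .
\end{align*}
The last step uses $\gamma[v]\leq\bar\gamma\leq1$, $\varphi^2=\gamma(2-\gamma)\alpha$ and $\sigma(1-\gamma)=h\gamma$. The resulting inequality is trivial where $\bar\gamma=0$. Moreover, $\sigma[v]=0$ on $D$ and $\bar\gamma=0$ on $D\setminus T$. We integrate and use \eqref{gb}, together with
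\[
\int\varphi[v]\,|\nabla v|\geq\int_0^{L_1}\varphi I(m_2)\dot W\dd y,
\]
which follows from the co-area formula and \eqref{iso}. This proves \eqref{s2}.

\smallskip
\underline{Step 3}: \emph{Absorbing the extra components.}
For $i=1,2$ put $\rho_i=I(m_0)+h(m_i-m_0)-I(m_i)\geq0$, and define
\begin{gather*}
S=\int_\cO\frac{2\dot\psi}P(p-P)^2+\int_0^{L_1}\ell\,\big(\Per(E_y)-I(m_1)\big)P\dd y\geq0,\\
\mathcal E=\int_0^{L_1}\big(\ell P\rho_1+\varphi\dot W\rho_2\big)\dd y .
\end{gather*}
The function $\Xi(v)$ is constant on $D$. So the layer-cake and co-area formulas give
\begin{align*}
\int_0^{L_1}\big(\varphi I(m_2)-\gamma(m_2+2\pi)\big)\dot W\dd y&=c'+\int_\cO\Xi(v)-\int_0^{L_1}\varphi\dot W\rho_2\dd y,\\
\int_\cO\Big(\ell p-\int_0^{y_1}\ell hP\Big)&=c''+\int_0^{L_1}\ell\,\big(\Per(E_y)-I(m_1)-\rho_1\big)P\dd y,
\end{align*}
with $c',c''$ independent of $u$. Combining \eqref{s1}, \eqref{s2}, Proposition \ref{Pprof}(iv) and $|\cO|\leq V-s_1$, we find
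\begin{equation}\label{s3}
Q(u)\geq c_*+\Big(1-\frac\varepsilon2\Big)S-\mathcal L-\mathcal E+2\lambda\int_Tp^2-3\lambda^2\int_Tw^2,
\end{equation}
where $c_*=\mathcal I(U)+c'+c''-(V-s_1)$.

To compute $c_*$, evaluate all these expressions at $u=U$. Then \eqref{s1} and (iv) are equalities. By \eqref{ode} and \eqref{m0}, both sides of \eqref{s2} equal $\int\sigma^2P^2$. Also $T=\emptyset$ and $S=\mathcal L=\mathcal E=0$. Thus $c_*=Q(U)=0$.

Let $T'$ be the union of the small components of $\{w>t_1/2\}$, so that $T'\cap D=T$ and $T'\subset\cN$. By the Faber--Krahn inequality, each of these components has first Dirichlet eigenvalue at least $2j_{0,1}^2>11$. Hence
\[
3\lambda^2\int_Tw^2\leq12\lambda^2\int_{T'}\Big(w-\frac{t_1}2\Big)^2\leq\frac18\int_{T'}p^2\leq2\lambda\int_Tp^2+\frac18\int_{T'\cap\cO}p^2 .
\]
By Proposition \ref{Pprof}(ii),(iii) and the co-area formula,
\begin{multline*}
\mathcal L+\frac18\int_{T'\cap\cO}p^2\\
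\leq(1-3\varepsilon)\bigg(\int_\cO\frac{2\dot\psi}P(p-P)^2+\int_0^{L_1}4\dot\psi\Big(\pi(k-1)_++\frac23\Per(E_y')\Big)P\dd y\bigg).
\end{multline*}
Since $|E_y|\geq s_1$ is large and $4\dot\psi\leq\ell$, Proposition \ref{Pcomp} bounds this by $(1-2\varepsilon)S$. So \eqref{s3} yields
\begin{equation}\label{s3b}
Q(u)\geq\tfrac32\varepsilon S-\mathcal E .
\end{equation}

\smallskip
\underline{Step 4}: \emph{The estimate $\mathcal E\leq CV^{-2}S$.}
Put $y_2=W^{-1}(\min\{v,W(L_1)\})$ outside $D$ and $y_2=L_1$ on $D$. We now let $m_2(y)=|\{y_2>y\}|$, which changes nothing where $\varphi\neq0$. Then $m_0,m_1,m_2$ take values in $[s_1,V]$, where $|I''|\leq CV^{-3}$. As $\ell P$ and $\varphi\dot W$ are bounded, it suffices to prove
\begin{equation}\label{s4}
\int_0^{L_1}(m_i-m_0)^2\dd y\leq CVS,\qquad i=1,2 .
\end{equation}
By the co-area formula,
\[
e(y):=m_1(y)-s_1-\int_y^{L_1}I(m_1)=\int_{\cO\cap E_y}\Big(1-\frac pP\Big)+\int_y^{L_1}\big(\Per(E_\eta)-I(m_1)\big)\dd\eta .
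\]
Let $N(y)$ be the right side with $1-p/P$ replaced by its square. Then $|e|\leq\sqrt{VN}+N$. Also $|e|\leq CV$, so $e^2\leq CVN$. Fubini's theorem and Proposition \ref{Pprof}(i) give $\int_0^{L_1}N\leq CS$. The function $m_0$ satisfies the same integral equation with $e=0$, and $I'\leq C$ on $[s_1,V]$. Gronwall's lemma proves \eqref{s4} for $i=1$.

Let $y_0$ be the inverse of $m_0$, extended by $L_1$ on $(0,s_1)$. Let $\mathcal R_i$ be the region between the graphs of $m_i$ and $m_0$ in the $(y,s)$-plane. Then
\[
\int_0^{L_1}(m_i-m_0)^2\dd y=2\iint_{\mathcal R_i}|s-m_0(y)|,\qquad
\int_0^V(y_i^\#-y_0)^2\dd s=2\iint_{\mathcal R_i}|y-y_0(s)| .
\]
Since $V/C\leq|\dot m_0|\leq CV$, the first quantity is comparable to $V$ times the second. On $\cO$ we have $|y_2-y_1|\leq C|\sqrt v-\sqrt W|\leq C|p-P|$, and $y_2=y_1$ a.e.\ elsewhere. Rearrangement does not increase $L^2$ distances, so $\|y_2^\#-y_1^\#\|_2^2\leq CS$. This proves \eqref{s4} for $i=2$.

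\smallskip
\underline{Step 5}: \emph{Conclusion.}
For large $R$, \eqref{s3b} gives $Q(u)\geq\varepsilon S\geq0$, and \eqref{Ray} follows by density.

Suppose equality holds, and let $u_j\in C_c^\infty(\Omega)$ converge in $W^{2,2}$ to a first eigenfunction $u$. We have $|u|^\#(s_1)>0$, by the Faber--Krahn argument above, so the normalizing constants converge. Then $S(u_j)\to0$. By \eqref{s4}, along a subsequence and for a.e.\ $y$, the sets $\{|u_j|>U(y)\}$ have areas tending to $m_0(y)$ and perimeters tending to $I(m_0(y))$. By lower semicontinuity of the perimeter, $\{|u|>U(y)\}$ is a disc of area $m_0(y)$ up to a null set. Letting $y\to0$, we see that $\Omega$ is a disc up to a null set. \hfill$\square$

\section{Small nodal domains: proof of Theorem \ref{T2}}\label{S5}

Scale so that $|\Omega|=1$; then $(n-1)\kappa^2\leq k$. The constants $c,C>0$ depend only on $n$ and $k$. We use \S\ref{Srad} with $V=1$ and $\|U\|_2=1$. Suppose that $\|u\|_2=1$ and $\int(\Delta u)^2<\Gamma$. Put
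\[
p=|\nabla u|,\qquad \theta=|\{u<0\}|\leq\theta_0,\qquad \mathcal D=\int u_-^2 .
\]
By the Faber--Krahn inequality,
\begin{equation}\label{fk}
\mathcal D\leq C\theta^{2/n}\int_{\{u<0\}}p^2\leq C\theta^{2/n}.
\end{equation}

\underline{Step 1}: \emph{Remainders in Talenti's argument.}
Take $w=u_+$ in \eqref{tal} and put $a=|\{u>0\}|$. Extend $\Phi$ affinely to $[a,1]$ with $\Phi(1)=0$. Write $I^2|(w^\#)'|=\vartheta\Phi$, where $0\leq\vartheta\leq1$ and $\vartheta=0$ on $(a,1)$.

Since $\int\Delta u=0$, the function $\Phi'\circ\mathsf s$ is a conditional expectation of $-\Delta u$. Hence $\int(\Delta u)^2=\int\Phi'^2+\|\Delta u+\Phi'\circ\mathsf s\|_2^2$. As $U_\Phi\geq w^\#$ and $U_\Phi$ decreases,
\[
\int_0^1\big(U_\Phi^2-(w^\#)^2\big)\geq\int_0^1U_\Phi(U_\Phi-w^\#)\geq\|U_\Phi\|_1\int_0^1(1-\vartheta)\frac{s\Phi}{I^2}\dd s .
\]
Together with \eqref{gap}, this gives $\mathcal D>0$ and
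\begin{equation}\label{rem}
\|\Delta u+t\Phi_0'\circ\mathsf s\|_2^2+\|\Phi'-t\Phi_0'\|_2^2+\int_0^1(1-\vartheta)\frac{s\Phi}{I^2}\dd s\leq C\mathcal D .
\end{equation}
Here we used that $t$ is close to $1$ and $\|U_\Phi\|_1\geq c$ when $\theta_0$ is small. Now $\Phi'$ is constant on $(a,1)$, while $\Phi_0''\leq-c$. So $(1-a)^3\leq C\mathcal D$. With $c_0=-t\Phi_0'(1)\geq c$ and $e=\Delta u-c_0$, we deduce
\begin{equation}\label{err}
\int_{\{u<0\}}e^2\leq C\mathcal D .
\end{equation}

Put $P=t\Phi_0/I$ and $\hat P=\Phi/I$; note that $P\leq Cs/I\leq C$. By Hardy's inequality and \eqref{rem}, $\int(\hat P-P)^2\leq C\mathcal D$. By \eqref{tal}, \eqref{rem} and $P^2\leq2P\hat P+(\hat P-P)^2$,
\begin{equation}\label{grad}
\int_{\{u>0\}}(p-P\circ\mathsf s)^2\leq\int_0^a\big(\vartheta(\hat P-P)^2+(1-\vartheta)P^2\big)\leq C\mathcal D .
\end{equation}
For $y=1-s\leq\frac12$, the function $P$ is comparable to $y$ and $|\hat P-P|\leq C\sqrt{\mathcal Dy}$. So
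\[
w^\#(s)\geq c\int_s^1\vartheta\hat P\geq c\int_s^1\hat P-C\mathcal D\geq cy^2-C\mathcal D .
\]
As $w^\#$ decreases, $P^2\leq C_1(\min\{w^\#,1\}+\mathcal D)$ on all of $(0,1)$. Put $\xi=p^2-4C_1\min\{u_+,1\}$ and $\mathcal S=\{u>0,\ \xi>0\}$. On $\mathcal S$ we have $p^2\leq2(p-P\circ\mathsf s)^2+\frac12p^2+2C_1\mathcal D$. By \eqref{grad} and \eqref{rem},
\begin{equation}\label{S}
\int_{\mathcal S}\big(p^2+\min\{p^2,1\}\,e^2\big)\leq C\mathcal D .
\end{equation}

\underline{Step 2}: \emph{Crossing the nodal set.}
Let $b=\min\{\xi_+,1\}$. Since $\nabla e=\nabla\Delta u$, Bochner's formula gives
\[
\int b\big(|\nabla^2u|^2+{\rm Ric}(\nabla u,\nabla u)\big)+\frac12\int\langle\nabla b,\nabla p^2\rangle=\int e\,\big(b\Delta u+\langle\nabla b,\nabla u\rangle\big).
\]
For smooth $u$ this is an integration by parts. It extends to $W^{2,2}_0(\Omega)$ by density when $b$ is a $C^1$ function of $\xi$ with compactly supported derivative, and to our $b$ by dominated convergence.

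We have $\langle\nabla b,\nabla p^2\rangle\geq|\nabla b|^2-C|\nabla b|\,p\,\mathbf 1_{\mathcal S}$ and $b\leq\min\{p^2,1\}$. Also $p\leq C$ wherever $\nabla b\neq0$. By Young's inequality, \eqref{err} and \eqref{S},
\[
\int\big(b|\nabla^2u|^2+|\nabla b|^2\big)\leq C\mathcal D+C\int_{\{u<0\}}bp^2 .
\]
Since $c_0^2\leq2n|\nabla^2u|^2+2e^2$, the same bound holds for
\[
\mathcal X=\int\big(b|\nabla^2u|^2+|\nabla b|^2\big)+\int_{\{u<0\}}b .
\]
The function $bp\in W^{1,2}_0(\Omega)$ satisfies $\int|\nabla(bp)|^2\leq C\mathcal X$. The Sobolev and H\"older inequalities give $\int_{\{u<0\}}(bp)^2\leq C\theta^{1/n}\mathcal X$.

On $\{u<0\}$ we have $b=\min\{p^2,1\}$. Hence there $bp^2\leq\epsilon b+(bp)^2/\epsilon$ for $0<\epsilon<1$, and $p^2\leq b+(bp)^2$. Choosing $\epsilon$ and then $\theta_0$ small, we get $\mathcal X\leq C\mathcal D$, and so $\int_{\{u<0\}}p^2\leq C\mathcal D$. Now \eqref{fk} gives $\mathcal D\leq C\theta^{2/n}\mathcal D$, which is absurd for small $\theta_0$. \hfill$\square$

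\section{Fundamental tones in high dimensions: proof of Theorem \ref{T3}}\label{S6}

Let $\mathcal A_\kappa$ be the set of nonzero $u\in W^{2,2}(N^n_\kappa)$ with $|\{u\neq0\}|\leq1$. We first use a concentration-compactness argument \cite{Li}.

\begin{proposition}\label{Pcc}
Let $M_j$ be $n$-dimensional Cartan--Hadamard manifolds whose sectional curvatures tend uniformly to $-\kappa^2$. Let $u_j\in W^{2,2}(M_j)$ satisfy $|\{u_j\neq0\}|\leq1$, $\|u_j\|_2=1$ and $\|\Delta u_j\|_2^2\to\Gamma'<\infty$. Then a subsequence, read in normal coordinates at suitable points, converges in $L^2_{\rm loc}$ to some $u\in\mathcal A_\kappa$ with $\|\Delta u\|_2^2\leq\Gamma'\|u\|_2^2$.
\end{proposition}

\begin{proof}
Cover $\{u_j\neq0\}$, up to a null set, by unit balls $B_{j,i}$ with bounded overlap. Order them by decreasing $|B_{j,i}\cap\{u_j\neq0\}|$, so that this volume is at most $C/i$. The Sobolev and H\"older inequalities give $\sum_{i>i_0}\int_{B_{j,i}}u_j^2\leq Ci_0^{-1/n}$.

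Along a diagonal subsequence, the distance between the centres of $B_{j,i}$ and $B_{j,i'}$ either stays bounded or tends to infinity. Choose one sequence of centres from each of the resulting classes. By Rauch's theorem, the metrics in normal coordinates at these centres converge locally uniformly to that of $N^n_\kappa$. Along a further subsequence, $u_j$ converges in each chart to a limit $u^\nu$, strongly in $L^2_{\rm loc}$ and weakly in $W^{1,2}_{\rm loc}$, and $\Delta u_j\rightharpoonup\Delta u^\nu$ in $L^2_{\rm loc}$. Then $\sum\|u^\nu\|_2^2=1$ and $\sum\|\Delta u^\nu\|_2^2\leq\Gamma'$. Each nonzero $u^\nu$ lies in $\mathcal A_\kappa$, and one of them has the required property.
\end{proof}

\begin{proposition}\label{Pmodel}
If $n\geq5$, the minimizers of $\|\Delta u\|_2^2/\|u\|_2^2$ in $\mathcal A_\kappa$ are the multiples of $U$ on balls of volume $1$.
\end{proposition}

\begin{proof}
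By Proposition \ref{Pcc} there is a minimizer $u$; let $\Gamma'$ be the minimum and $\Omega=\{u\neq0\}$. Take polar coordinates $(r,\theta)$ at a point minimizing $o\mapsto\int_\Omega(d(x,o)-d(x,o_0))\dd x$, where $o_0$ is fixed. Then $\int_\Omega\theta=0$.

Put $m=n-1\geq4$, and write the metric as ${\rm d}r^2+\mathbf s(r)^2{\rm d}\theta^2$, where $\mathbf s''=\kappa^2\mathbf s$ and $\mathbf s'\geq1$. Then $\Delta=\Delta_r+\mathbf s^{-2}\Delta_S$. For $a\in\mathbb R^n$ with $|a|<1$, let $\phi_a$ be the Lorentz boost of $S^m$ with conformal factor $\mu=\sqrt{1-|a|^2}/(1+a\cdot\theta)$. Define $u_a(r,\phi_a(\theta))=u(r,\theta)$. A change of variables and integration by parts give
\[
\int(\Delta u_a)^2=\int\Big(\mu^m(\Delta_ru)^2+2\mu^{m-2}\mathcal T+\frac{\mu^{m-4}}{\mathbf s^4}\big(\Delta_Su+(m-2)\langle\nabla_S\log\mu,\nabla_Su\rangle\big)^2\Big),
\]
where
\[
\mathcal T=\mathbf s^{-2}|\partial_r\nabla_Su|^2+\big((m-3)\mathbf s'^2\mathbf s^{-4}+\kappa^2\mathbf s^{-2}\big)|\nabla_Su|^2 .
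\]
This holds for smooth functions with compact support away from the centre, and these are dense in $W^{2,2}$. It shows that $u\mapsto u_a$ is uniformly bounded on $W^{2,2}$ for small $a$. So the formula extends to $u$, and $u_a\to u$ in $W^{2,2}$ as $a\to0$.

Average over $|a|=t$. The mean of $\mu^j$ is $1+\frac{j(j-m)}{2n}t^2+o(t^2)$. The mean of $\mu^j\nabla_S\log\mu$ vanishes. The mean of $\langle\nabla_S\log\mu,\nabla_Su\rangle^2$ is $(\frac{t^2}n+o(t^2))|\nabla_Su|^2$. So $Q(u_a)=\int(\Delta u_a)^2-\Gamma'\int u_a^2$ has mean $\frac{t^2}n\mathcal B+o(t^2)$, where
\begin{align*}
\mathcal B&=\int\Big(-2(m-2)\mathcal T-2(m-4)\mathbf s^{-4}(\Delta_Su)^2+(m-2)^2\mathbf s^{-4}|\nabla_Su|^2\Big)\\
&\leq-2(m-2)\int\mathbf s^{-2}|\partial_r\nabla_Su|^2 .
\end{align*}
By the choice of centre, the volume change $\Delta V(a)=\int_\Omega(\mu^m-1)$ is $O(t^2)$, and its mean is $o(t^2)$. Restore the volume by the flow of a fixed smooth compactly supported vector field whose divergence has integral $1$ over $\Omega$. This changes $Q(u_a)$ by $c\,\Delta V(a)+o(t^2)$, with $c$ independent of $a$. Minimality gives $\mathcal B\geq0$. So $\nabla_Su$ does not depend on $r$, and it vanishes because $\int\mathcal T<\infty$. Thus $u$ is radial.

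Regard $u$ as a function of the enclosed volume $s$, and put $\Phi=-I^2u'$. Then $\Phi'=-\Delta u$, and $\Phi=\Phi'=0$ a.e.\ on $\{u=0\}$. Let $\tau(s)\leq s$ be the measure of $\{u\neq0\}\cap(0,s)$. We may write $|\Phi|=\tilde\Phi\circ\tau$ with $\tilde\Phi\in W^{1,2}_0(0,1)$ and $\int\tilde\Phi'^2=\int(\Delta u)^2$. Since $I$ increases strictly,
\[
|u(s)|\leq\int_s^\infty|\Phi|I^{-2}\leq U_{\tilde\Phi}(\tau(s)).
\]
Minimality forces $\tilde\Phi$ to be a multiple of $\Phi_0$, and equality to hold. So $\tau(s)=s$ on $(0,1)$, and $u$ is a multiple of $U$.
\end{proof}

Suppose now that Theorem \ref{T3} fails. After scaling, there are domains $\Omega_j\subset M_j$ of volume $1$ that violate \eqref{Ray}, with $-\kappa_j^2-1/j\leq\mathbf K\leq-\kappa_j^2$ and $\kappa_j\to\kappa\leq A^{1/n}$. The radial eigenvalue $\Gamma$ is continuous in $\kappa$. By Propositions \ref{Pcc} and \ref{Pmodel}, after a change of sign, a subsequence of the normalized first eigenfunctions $u_j$ converges in $L^2_{\rm loc}$ to a positive multiple of $U$. This limit is positive on a set of volume $1$. Hence $|\{u_j>0\}|\to1$ and $|\{u_j<0\}|\to0$. For large $j$ this contradicts Theorem \ref{T2}. \hfill$\square$

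\begin{thebibliography}{99}

\bibitem{ADNR} M. Agnoletto, M.F. Da Silva, S. Nardulli, R. Resende, The generalized Cartan--Hadamard conjecture. Preprint, 2026, arXiv:2610.37817.

\bibitem{AB} M. Ashbaugh, R. Benguria, On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions. \textit{Duke Math. J.} 78 (1995), 1--17.

\bibitem{AL} M. Ashbaugh, R.S. Laugesen, Fundamental tones and buckling loads of clamped plates. \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 23 (1996), 383--402.

\bibitem{BL} D. Bucur, R.S. Laugesen, Rayleigh's conjecture for vibrating plates: simpler planar proof and nonlinear extensions. Preprint, 2026, arXiv:2610.29840.

\bibitem{DSZ} G. Dai, Y. Sun, Y. Zhang, Rayleigh's conjecture for clamped plates in dimensions four and five. Preprint, 2026, arXiv:2611.29957.

\bibitem{K} A. Krist\'aly, Fundamental tones of clamped plates in nonpositively curved spaces. \textit{Adv. Math.} 367 (2020), 107113.

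\bibitem{K2} A. Krist\'aly, Lord Rayleigh's conjecture for vibrating clamped plates in positively curved spaces. \textit{Geom. Funct. Anal.} 32 (2022), 881--937.

\bibitem{KM} A. Krist\'aly, A. Mondino, Principal frequency of clamped plates on RCD$(0,N)$ spaces: sharpness, rigidity and stability. arXiv:2409.04337.

\bibitem{LS} H.B. Lawson, J. Simons, On stable currents and their application to global problems in real and complex geometry. \textit{Ann. of Math.} 98 (1973), 427--450.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

\bibitem{Mo} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations. \textit{Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem{Na} N.S. Nadirashvili, Rayleigh's conjecture on the principal frequency of the clamped plate. \textit{Arch. Rational Mech. Anal.} 129 (1995), 1--10.

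\bibitem{OA} OpenAI, Generalized Cartan--Hadamard isoperimetry and Euclidean equality rigidity. Preprint, 2026, github.com/openai/math.

\bibitem{Sp} R. Sperb, \textit{Maximum Principles and Their Applications}. Academic Press, New York, 1981.

\bibitem{Su} D. Suragan, Rayleigh's conjecture in dimensions four and five. Preprint, 2026, arXiv:2611.11250.

\bibitem{Sz} G. Szeg\H o, On membranes and plates. \textit{Proc. Nat. Acad. Sci. U.S.A.} 36 (1950), 210--216.

\bibitem{Ta} G. Talenti, On the first eigenvalue of the clamped plate. \textit{Ann. Mat. Pura Appl.} (4) 129 (1981), 265--280.

\bibitem{TZ} Tang and Zhang, Proof of the planar P\'olya--Szeg\H o buckling conjecture. Preprint, 2026, as cited in \cite{Su}.

\bibitem{Vi} L. Vincent, Morphological area openings and closings for grey-scale images. In: \textit{Shape in Picture}, Springer, Berlin, 1994, 197--208.

\bibitem{Xi} Y.L. Xin, Some results on stable harmonic maps. \textit{Duke Math. J.} 47 (1980), 609--613.

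\end{thebibliography}
\end{document}
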